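\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\uO}{u^\Omega}
\newcommand{\tS}{\widetilde\Sigma}

\title{Long-time validity and breakdown of the point vortex limit for a small rigid body in an irrotational fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glass, Munnier and Sueur proved that a small rigid body with nonzero circulation in a bounded planar irrotational flow moves like a point vortex on bounded time intervals. We determine when this description persists over long times. Let the body have size $\eps$ and mass of order $\eps^\alpha$, $\alpha>0$. If $\alpha>1$, or if its center of mass is its conformal center, or if the container is a disk, then the body stays near one Kirchhoff--Routh level set for an exponentially long time. For a fixed density the time is $e^{c/\eps}$ and the error is $O(\eps^2)$. In all the other cases this is false: there are bounded initial data for which the body crosses the level sets and comes arbitrarily close to the wall before time $\eps^{-2}$. For a fixed mass we prove that the first collision time converges to that of the limit massive vortex, which answers a question of these authors.
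\end{abstract}

\tableofcontents

\section{Introduction}

The motion of a rigid body with circulation in a planar perfect fluid is a classical subject \cite{Lamb}. Glass, Munnier and Sueur \cite{GMS} considered a body of size $\eps$ in a bounded irrotational flow. They proved that, as $\eps\to0$, it becomes a massive point vortex when its mass is fixed (Case (i)), and a Kirchhoff--Routh point vortex when its mass vanishes (Case (ii)). Rotational flows in the whole plane are treated in \cite{GLS,GLS2}. Glass and Sueur \cite{GS} handled several bodies and a bounded vorticity in a bounded domain. All these results concern time intervals independent of $\eps$.

A single point vortex stays forever on one level curve of the Kirchhoff--Routh function, and one may expect a small light body to do the same. Conservation of energy does not decide this. The potential energy decreases toward the wall, so the body could move outward while converting it into fast oscillations.

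The main goal of this paper is to decide when this happens. Besides its slow drift, a body of mass $\eps^\alpha$ gyrates under the lift force and turns about its center of mass. When $\alpha>1$ the gyration is the faster of these two motions. We then average them in turn and obtain stability for an exponentially long time (Theorem~\ref{th:stab}). When $\alpha\le1$ the lift, which acts at the conformal center, can make the body swing like a fast pendulum. Well-timed swings through the inverted position transfer energy from the drift to the gyration, and the body moves toward the wall (Theorem~\ref{th:drift}). The only exceptions are those where the pendulum is absent or the container is a disk.

In Case (i) the limit particle can reach the wall at a finite time $\overline T$. It is asked in \cite[Section 3.1]{GMS} whether the solid can survive beyond this time in the limit. We show that it cannot, whatever its shape (Theorem~\ref{th:coll}).

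\section{Main results}

\subsection{Dynamics of a shrinking solid}

Let $\Omega\subset\R^2$ be a bounded, smooth, simply connected domain. Let $\cS_0$ be a compact, smooth, simply connected body with center of mass at $0$. For $q=(\theta,h)$, the solid occupies $\cS(q)=h+\eps R(\theta)\cS_0$, where $R(\theta)$ is the rotation of angle $\theta$, and the fluid occupies $\cF(q)=\Omega\setminus\cS(q)$. With $n$ the normal pointing out of the fluid and $x^\perp=(-x_2,x_1)$, the equations are
\begin{equation}\label{sys}
\begin{gathered}
\partial_tu+u\cdot\nabla u+\nabla\Pi=0,\qquad \operatorname{div}u=\operatorname{curl}u=0\quad\text{in }\cF(q),\\
u\cdot n=0\ \text{ on }\partial\Omega,\qquad u\cdot n=(h'+\theta'(x-h)^\perp)\cdot n\ \text{ on }\partial\cS(q),\\
mh''=\int_{\partial\cS(q)}\Pi n\,ds,\qquad \cJ\theta''=\int_{\partial\cS(q)}(x-h)^\perp\cdot\Pi n\,ds .
\end{gathered}
\end{equation}
As in \cite{GMS} we take
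\[
m=\eps^\alpha m_1,\qquad \cJ=\iota m\eps^2,
\]
with $\alpha\ge0$ and $m_1,\iota>0$ fixed, and a fixed nonzero circulation around the body. After a change of time unit, and a reflection if necessary, the circulation equals $1$. By \cite[Section 2.1]{GMS}, \eqref{sys} is a second-order ODE for $q$, and its maximal time of existence $T_\eps$ is the time of first contact with $\partial\Omega$.

Write the Dirichlet Green function of $\Omega$ as $-\frac1{2\pi}\log|x-y|+g(x,y)$, and set
\[
U(x)=\tfrac12g(x,x)=\tfrac1{4\pi}\log r(x),\qquad \uO=-\nabla^\perp U .
\]
Here $r$ is the conformal radius and $\uO$ is the Kirchhoff--Routh velocity. The conformal center $\zeta$ of $\cS_0$ is the barycenter of its equilibrium measure. We put
\[
\zeta_\theta=R(\theta)\zeta,\qquad z=h+\eps\zeta_\theta,\qquad \mu=m+\eps^2,\qquad \Lambda=|\log\eps| .
\]

\subsection{Case (i): Collision of a solid shrinking to a point-mass particle}

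Let $\alpha=0$, and fix $q(0)$ and $q'(0)$ with $h(0)\in\Omega$. Let $\overline h$ be the maximal solution, defined on $[0,\overline T)$, of
\begin{equation}\label{mpv}
m\overline h''=(\overline h'-\uO(\overline h))^\perp,\qquad (\overline h,\overline h')(0)=(h,h')(0).
\end{equation}
It is proved in \cite[Section 2.2]{GMS} that $\liminf T_\eps\ge\overline T$, and that $(h_\eps,\eps\theta_\eps)\rightharpoonup(\overline h,0)$ weak-$\star$ in $W^{2,\infty}(0,T)$ for every $T<\overline T$.

\begin{thm}\label{th:coll}
As $\eps\to0$, one has $T_\eps\to\overline T$.
\end{thm}

\subsection{Case (ii): Stability and drift of a solid shrinking to a massless particle}

For $\alpha>0$, the main theorem of \cite{GMS} states that $T_\eps\to\infty$, and that $h_\eps$ converges to the point vortex weak-$\star$ in $W^{1,\infty}(0,T)$ for each fixed $T$. We improve it as follows.

\begin{thm}\label{th:stab}
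Let $\alpha>0$. If $\alpha>2$, assume that $\cS_0$ is not a disk. Let $\cK\subset\Omega$ be compact and let $V>0$. There are $c,C,\eps_0>0$ with the following property. Set
\[
\mathcal T_\eps=\begin{cases}
+\infty&\text{if $\Omega$ is a disk, and otherwise}\\
\exp(c\eps/\mu)&\text{if }\alpha>1,\\
\exp(c/\sqrt\mu)&\text{if $\alpha\le1$ and }\zeta=0,\\
c/\mu&\text{if $\alpha\le1$ and }\zeta\ne0 .
\end{cases}
\]
If $\eps<\eps_0$, $h(0)\in\cK$ and $|h'(0)|+|\theta'(0)|\le V$, then $T_\eps\ge\mathcal T_\eps$, and for $0\le t<\mathcal T_\eps$,
\begin{equation}\label{stab}
|h'(t)|+\eps|\theta'(t)|\le C,\qquad |U(z(t))-U(z(0))|\le C\mu .
\end{equation}
Suppose moreover that each point of $\cK$ lies on a nonconstant periodic orbit of $\uO$. Let $\overline z'=\uO(\overline z)$, $\overline z(0)=z(0)$. Then on the same interval $z(t)$ stays within $C\mu$ of the orbit of $\overline z$, and
\begin{equation}\label{track}
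|z(t)-\overline z(t)|\le C\mu(1+t).
\end{equation}
\end{thm}

In the last of the four cases, stability over exponentially long times always fails.

\begin{thm}\label{th:drift}
Let $0<\alpha\le1$ and $\zeta\ne0$, and assume that $\Omega$ is not a disk. Let $h_*\in\Omega$ be close enough to $\partial\Omega$. Then there are solutions $q_\eps$ of \eqref{sys} with
\[
h_\eps(0)\to h_*,\qquad h_\eps'(0)=O(1),\qquad \theta_\eps'(0)=0,
\]
and times $t_\eps<\min(T_\eps,\eps^{-2})$, such that $d(h_\eps(t_\eps),\partial\Omega)\to0$ as $\eps\to0$.
\end{thm}

\section{Comments and organization of the paper}

\subsection{Comments}

Theorems~\ref{th:stab} and \ref{th:drift} form a dichotomy. The estimates \eqref{stab} hold for all bounded data, over times longer than every power of $1/\eps$, if and only if $\alpha>1$, or $\zeta=0$, or $\Omega$ is a disk. The data in Theorem~\ref{th:drift} depend on $\eps$, and belong to the class allowed in Theorem~\ref{th:stab}.

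By \eqref{track}, the point vortex limit is valid for $t=o(1/\mu)$ for every $\alpha>0$. This range cannot be enlarged in general. Take a homogeneous disk in a circular container, and a circle which the point vortex describes with angular velocity $\nu_0>0$. By Proposition~\ref{pr:exp}, the solid describes the same circle with angular velocity $\nu_0+m\nu_0^2+O(\eps^2+m^2)$. If $\alpha<2$, or if $\alpha=2$ and $m_1$ is large, the error is therefore of order $\mu t$ up to time $c/\mu$.

Two questions remain open. We do not prove that the solutions of Theorem~\ref{th:drift} actually touch the wall. Nor do we know whether $T_\eps=\infty$ in the second and third cases of Theorem~\ref{th:stab}.

Several of our tools have known sources.
\begin{itemize}
\item The variational structure of Section~\ref{s:recast} is a Lagrangian version of the ODE of \cite{GMS}; see \cite{VKM} for the whole plane.
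\item Exponentially accurate averaging is due to Neishtadt \cite{Nei}. Benettin and Sempio \cite{BS} applied it to three time scales, for a charge in a strong magnetic field. The small-mass limit of massive point vortices is studied on short times in \cite{ORG}.
\item Theorem~\ref{th:drift} is an instance of Arnold diffusion \cite{Arn}. Gaining energy by choosing fast excursions according to a slow phase goes back to Mather; see \cite{GT,BG,GL}. We use Melnikov integrals and a boundary value problem in the manner of Shilnikov \cite{Shi}. The construction is carried out in full, because the present system has three time scales whose ratios change along the orbit.
\item Collisions without circulation were established for particular geometries in \cite{HM,MR}.
\end{itemize}

\subsection{Organization of the paper}

In Section~\ref{s:recast} we put \eqref{sys} in Hamiltonian form and expand it in $\eps$. Theorems~\ref{th:coll}, \ref{th:stab} and \ref{th:drift} are proved in Sections~\ref{s:coll}, \ref{s:stab} and \ref{s:drift}. The last of these proofs relies on a normal form, which is established in Section~\ref{s:nf}.

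\section{Recasting the system}\label{s:recast}

\subsection{Impulse and Lagrangian}

Extend $u$ to $\Omega$ by the velocity of the solid. Then $u=-\nabla^\perp\psi$ with $\psi\in H^1_0(\Omega)$, and $\omega=-\Delta\psi$ is a measure of mass $1$ supported in $\cS(q)$. Every rigid velocity field can be written $\xi=-\nabla^\perp\chi_\xi$ with $\chi_\xi$ a polynomial. For the velocity of the solid we take
\[
\chi=z'^\perp\cdot(x-z)-\tfrac12\theta'|x-z|^2 .
\]
Then $\psi$ is the minimizer in
\[
L_f(q,q')=\min\Big\{\frac12\int_{\cF(q)}|\nabla\psi|^2-c\ :\ c\in\R,\ \psi\in H^1_0(\Omega),\ \psi=\chi+c\text{ on }\cS(q)\Big\}.
\]
Indeed, stationarity in $c$ says that $\omega$ has mass $1$. For a time-independent rigid field $\xi$, define the impulse
\[
\mathcal P_\xi=K_\xi-\int_{\cS(q)}u\cdot\xi+\langle\omega,\chi_\xi\rangle,\qquad K_\xi=mh'\cdot\xi(h)+\tfrac12\cJ\theta'\operatorname{curl}\xi .
\]

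\begin{prop}\label{pr:lag}
Solutions of \eqref{sys} satisfy
\begin{equation}\label{imp}
\frac{d}{dt}\mathcal P_\xi=\frac12\int_{\partial\Omega}|u|^2\,\xi\cdot n\,ds .
\end{equation}
They are the solutions of the Euler--Lagrange equations of
\[
L=\tfrac12m|h'|^2+\tfrac12\cJ\theta'^2+L_f+\tfrac12z'^\perp\cdot z .
\]
\end{prop}

\begin{proof}
Let $\tau=n^\perp$. Green's formula gives
\[
\mathcal P_\xi=K_\xi+\int_{\cF(q)}u\cdot\xi+\int_{\partial\Omega}\chi_\xi\,u\cdot\tau .
\]
Since $\nabla\xi$ is skew-symmetric, the sum of the first two terms has derivative $-\int_{\partial\Omega}\Pi\,\xi\cdot n$. On $\partial\Omega$ we have $\partial_tu\cdot\tau=-\partial_\tau(\Pi+|u|^2/2)$ and $\partial_\tau\chi_\xi=\xi\cdot n$. So the last term has derivative $\int_{\partial\Omega}(\Pi+|u|^2/2)\,\xi\cdot n$. This proves \eqref{imp}.

Let $L_1=L-\frac12z'^\perp\cdot z$, and view $\xi$ as a vector field on the space of positions. Differentiating the minimum gives $\partial_{q'}L_1\cdot\xi=\mathcal P_\xi-\chi_\xi(z)$. Moving a whole trajectory along $\xi$ amounts to moving $\Omega$ along $-\xi$. By Hadamard's formula, the resulting variation of $L_1$ is the right side of \eqref{imp}. Hence the Euler--Lagrange expression of $L_1$, paired with $\xi$, equals
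\[
-\frac d{dt}\chi_\xi(z)=z'^\perp\cdot\xi(z).
\]
That of $\frac12z'^\perp\cdot z$ is the opposite, so solutions of \eqref{sys} solve the Euler--Lagrange equations of $L$. Both systems are regular second-order ODEs, so they coincide.
\end{proof}

\subsection{Asymptotic expansion of the Lagrangian}

From now on, except in Section~\ref{s:coll}, the position stays in a compact subset of $\Omega$. A bound $O(\cdot)$ on a function of the phase variables means that the function extends holomorphically, with this bound, to a fixed complex neighborhood in the scaled variables in use. Such bounds may therefore be differentiated. Put
\[
v=(v_0,\widehat v)=(\eps\theta',R(-\theta)z'),\qquad v_*=(0,R(-\theta)\uO(z)).
\]
We write $M[v]$ for $Mv\cdot v$. Let $N[v]=\int_{\cS_0-\zeta}|\widehat v+v_0y^\perp|^2\,dy$, and let $M_a$ be the added inertia matrix of $\cS_0-\zeta$ in the whole plane. It is positive semidefinite, and definite unless $\cS_0$ is a disk \cite[Section 4.1]{GMS}.

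\begin{prop}\label{pr:exp}
Up to a constant and a constant multiple of $\theta'$, one has $L_f=-U(z)+\eps^2\mathcal L$, where
\begin{equation}\label{calL}
\mathcal L=\tfrac12M_a[v-v_*]-Nv\cdot v_*+W(q)+\eps\,a(q)\cdot v+\eps^2B(q)[v],
\end{equation}
and $W,a,B=O(1)$.
\end{prop}

\begin{proof}
Let $G$ be the Green operator of $\Omega$. Since $G\omega=\chi+c$ on $\cS(q)$,
\[
L_f+\frac12\int_{\cS(q)}|u|^2=\langle\omega,\chi\rangle-\frac12\langle\omega,G\omega\rangle,
\]
and $\omega$ is the critical point of the right side among the $H^{-1}$ distributions of mass $1$ supported in $\cS(q)$. Set $x=z+\eps R(\theta)y$, with $y\in\cS_0-\zeta$. Then $\chi=\eps\chi_v$, where $\chi_v=\widehat v^\perp\cdot y-\frac12v_0|y|^2$.

Write $\omega=\sigma_0+\sigma$, where $\sigma_0$ is the equilibrium measure. Then $\sigma$ belongs to the Hilbert space $\mathcal X$ of distributions of mass zero supported in $\cS_0-\zeta$, normed by the logarithmic energy. The potential of $\sigma_0$ is constant on the body. So the logarithmic part of $\langle\omega,G\omega\rangle$ is $\|\sigma\|^2$ plus a constant. Also $\langle\sigma_0,\chi\rangle$ is a constant multiple of $\theta'$, because $\int y\,d\sigma_0=0$.

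Let $g_q(y,\tilde y)=g(z+\eps R(\theta)y,z+\eps R(\theta)\tilde y)$. The function $g$ is real-analytic in $\Omega\times\Omega$, and Taylor's formula gives
\[
\tfrac12\langle\sigma_0,g_q\sigma_0\rangle=U(z)+O(\eps^2),\qquad g_q\sigma_0=\eps\chi_{v_*}+O(\eps^2)\ \text{ in }\mathcal X^*,\qquad g_q=\eps^2\mathsf T\ \text{ on }\mathcal X,
\]
with $\mathsf T=O(1)$ in operator norm. Up to the discarded terms, the critical value is therefore
\[
-U(z)+O(\eps^2)+\tfrac12\eps^2\langle f,(1+\eps^2\mathsf T)^{-1}f\rangle,\qquad f=\chi_{v-v_*}+O(\eps).
\]
Here the $O(\cdot)$ terms do not depend on $v$. Finally, $\|\chi_v\|^2_{\mathcal X^*}$ is the least Dirichlet energy of an extension of $\chi_v$ to the plane, which is $(N+M_a)[v]$. Since $\int_{\cS(q)}|u|^2=\eps^2N[v]$, we obtain \eqref{calL}.
\end{proof}

\subsection{Hamiltonian forms}

For a Lagrangian $L_1+\frac12z'^\perp\cdot z$, put $p=\partial_{z'}L_1$ and $p_\theta=\partial_{\theta'}L_1$, and introduce the guiding center $Z=z+p^\perp$. With $H$ the Legendre transform of $L_1$, the equations are
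\begin{equation}\label{ham}
Z'=-\nabla_Z^\perp H,\qquad p'=\nabla_p^\perp H,\qquad\theta'=\partial_{p_\theta}H,\qquad p_\theta'=-\partial_\theta H .
\end{equation}
We write $F'=\{F,H\}$. If $p=\sqrt{2I}e^{i\phi}$, then $(I,\phi)$ is a canonical pair, with the same orientation as $(p_\theta,\theta)$.

\paragraph{First form.} Under the assumptions of Theorem~\ref{th:stab}, the quadratic part of $L_1$ is $\frac\mu2(M_0+O(\eps^2))[v]$. The matrix $M_0$ does not depend on $q$, and it is bounded and positive definite uniformly in $\eps$. Put $p_\theta=\mu\eps\eta$ and $p=\mu R(\theta)w$. Then $(\eta,w)$ is bounded if and only if $v$ is, and for bounded $(\eta,w)$,
\begin{equation}\label{H1}
H=U(Z)+\mu\mathcal H,\qquad\mathcal H=\tfrac12M_0^{-1}[(\eta,w)]+a_1(\theta,Z)\cdot(\eta,w)+W_1(\theta,Z)+O(\mu),
\end{equation}
with $a_1,W_1=O(1)$.

\paragraph{Second form, for $0<\alpha\le1$.} Here $\eps\le Cm$, and we use $h$ in place of $z$. Up to a total derivative,
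\[
\tfrac12z'^\perp\cdot z=\tfrac12h'^\perp\cdot h+\eps\zeta_\theta\cdot h'^\perp .
\]
Also $U(z)=U(h)+\eps\zeta_\theta\cdot\nabla U(h)+O(\eps^2)$. Replacing $z$ by $h$ in $v$ and $v_*$ preserves the form \eqref{calL}, with other constant matrices $M_a$ and $N$, and
\[
Nv\cdot v_*=|\cS_0|\,h'\cdot\uO(h)+O(|v_0|).
\]
Denote the momenta by $(p_\theta,\overline p)$ and the guiding center by $\overline Z=h+\overline p^\perp$. Up to a constant,
\[
H=\frac{|\overline p|^2}{2m}+U(h)+\frac{p_\theta^2}{2\cJ}+\eps\zeta_\theta\cdot\Big(\nabla U(h)-\frac{\overline p^\perp}{m}\Big)+\eps^2Q .
\]
With $\overline v=\big(p_\theta/(\iota m\eps),\,R(-\theta)(\overline p+\eps\zeta_\theta^\perp)/m\big)$, the Legendre transform of a quadratic polynomial gives
\begin{equation}\label{Q}
Q=-\tfrac12M_a[\overline v-v_*]+N\overline v\cdot v_*+\tfrac{\eps^2}{m}Q_0[\overline v]+O(1+\eps|\overline v|+\eps^2|\overline v|^2),
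\end{equation}
where $Q_0$ is a bounded matrix independent of $q$.

We now subtract the drift velocity. Let $(\overline Z,\overline p)$ be the image of $(Z,p)$ by the time-one flow of $-m\,p\cdot\nabla U(Z)$. If $m\le\rho\le C\sqrt m$ and $p=O(\rho)$, then
\[
\overline p=p+m\uO(Z)+O(m^2\rho),\qquad h=Z-p^\perp-m\nabla U(Z)+O(m\rho).
\]
Since $(\uO)^\perp=\nabla U$, the terms $p\cdot\uO$ cancel in $H$. With $U_m=U-\frac m2|\nabla U|^2$, we get
\begin{equation}\label{H2}
\begin{split}
H={}&U_m(Z)+\frac{|p|^2}{2m}+\frac12\nabla^2U(Z)[p^\perp]+O(m\rho+\rho^3)\\
&+\frac{p_\theta^2}{2\cJ}-\eps\zeta_\theta\cdot\Big(\frac{p^\perp}m+\nabla^2U(Z)p^\perp+O(m+\rho^2)\Big)+\eps^2Q .
\end{split}
\end{equation}
The two $O(\cdot)$ terms depend only on $(Z,p)$.

\section{Collision in Case (i): Proof of Theorem~\ref{th:coll}}\label{s:coll}

We may assume that $\overline T<\infty$, and we must show that $\limsup T_\eps\le\overline T$.

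\paragraph{The limit particle.} The distance $d=d(\overline h,\partial\Omega)$ tends to $0$ at $\overline T$. Conservation of $\frac m2|\overline h'|^2+U(\overline h)$ gives $|\overline h'|^2\le C|\log d|$ near $\overline T$. Since $\nabla d\cdot\nabla U\ge c/d$ near the wall, \eqref{mpv} gives $d''\le-c/d$. So $d$ is eventually concave and decreasing, and $d'^2\ge c|\log d|$. Hence $|\overline h'|\le C|d'|$, and $\overline h$ converges to some $x_0\in\partial\Omega$. With $e=n(x_0)$, we obtain
\begin{equation}\label{normal}
\overline h'\cdot e\ge c|\overline h'|\to\infty\qquad\text{as }t\to\overline T .
\end{equation}

\paragraph{An estimate valid up to contact.} Fix an arc $\Gamma\subset\partial\Omega$ around $x_0$ on which $n\cdot e\ge1/2$, and put $\cN=\|u\|_{L^2(\Gamma)}$. We work while $|h-x_0|<\varrho$, where $\varrho$ is small. The constants below do not depend on $\varrho$.

The total kinetic energy is conserved and is $O(\Lambda)$. Thus $|h'|+\eps|\theta'|+\|\nabla\psi\|_{L^2(\Omega)}\le C\sqrt\Lambda$. Given $\varphi$, multiply $\varphi-\varphi(h)$ by a cutoff which equals $1$ on the solid and is supported in $B(h,C\eps)$. Testing $-\Delta\psi=\omega$ with this function, and keeping the boundary term, we get
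\begin{equation}\label{test}
|\langle\omega,\varphi\rangle-\varphi(h)|\le C(\eps\sqrt\Lambda+\eps^{3/2}\cN)\,\|\nabla\varphi\|_{L^\infty(B(h,C\eps))}.
\end{equation}
Taking for $\varphi$ the Poisson kernel at a point of $\partial\Omega\setminus\Gamma$, extended smoothly near $x_0$, gives $|u|\le C(1+\eps^{3/2}\cN)$ on $\partial\Omega\setminus\Gamma$.

Let $Y=mh'-\int_{\cS(q)}u-\langle\omega,(x-x_0)^\perp\rangle$, which is the translational impulse up to a constant, and let $y=Y\cdot e$. By \eqref{imp} and \eqref{test}, for small $\eps$,
\begin{equation}\label{Y}
y'\ge\tfrac18\cN^2-C,\qquad|Y'|\le\cN^2+C,\qquad|Y-mh'|\le2\varrho+C\eps^{3/2}\cN .
\end{equation}

\paragraph{Conclusion.} Take $t_1<\overline T$ close to $\overline T$, so that $d_1=|\overline h(t_1)-x_0|$ is much smaller than $\varrho$. At time $t_1$ the solid is away from the wall, so the term $\eps^{3/2}\cN$ is absent from \eqref{test}. By \eqref{normal} and the convergence proved in \cite{GMS}, for small $\eps$ we have $y(t_1)\ge2$ and $|Y(t_1)|\le Cy(t_1)$, with $C$ independent of $t_1$.

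Let $[t_1,t_2)$ be the largest interval, with $t_2\le\min(T_\eps,t_1+\varrho)$, on which $|h-x_0|<\varrho$. On it, \eqref{Y} gives $y\ge1$ and $|Y|\le Cy$. Let $t_3$ be the first time at which $y=1/\eps$, or $t_3=t_2$ if there is none.

After $t_3$ we have $y\ge1/\eps-1$ and $|h'|\le C\sqrt\Lambda$. So \eqref{Y} gives $y\le C\eps^{3/2}\cN$, and then $y'\ge c\eps^{-3}y^2$. Therefore $t_2-t_3\le C\eps^4$, and $h$ moves by $o(1)$ on $[t_3,t_2)$.

Before $t_3$ we have $\int\cN^2\le C/\eps$, hence $\int\eps^{3/2}\cN\le C\eps$. With $\mathcal I(t)=\int_{t_1}^ty$, \eqref{Y} gives
\[
m\,(h(t)-h(t_1))\cdot e\ge\tfrac12\mathcal I-o(1),\qquad|h(t)-h(t_1)|\le C\mathcal I+o(1).
\]
On the other hand $h$ is within $O(\eps)$ of $\Omega$, so $(h-x_0)\cdot e\le C\varrho|h-x_0|+o(1)$. For $\varrho$ small, these inequalities imply $\mathcal I\le Cd_1+o(1)$. Thus $t_2-t_1$ and $|h-x_0|$ are at most $Cd_1+o(1)<\varrho/2$, which forces $t_2=T_\eps$. We have shown that $\limsup T_\eps\le t_1+Cd_1$, and we let $t_1\to\overline T$. \qed

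\section{Stability in Case (ii): Proof of Theorem~\ref{th:stab}}\label{s:stab}

\subsection{Reduction to a bound on the velocity}

As long as $v$ is bounded, \eqref{H1} gives
\[
z=Z+O(\mu),\qquad U(Z)=H+O(\mu),\qquad Z'=\uO(Z)+O(\mu).
\]
This yields the second estimate in \eqref{stab}. It also keeps $z$ in a fixed compact set, since $U\to-\infty$ at $\partial\Omega$. Near periodic orbits, use action-angle variables for $\uO$. The action of $Z$ stays within $O(\mu)$ of that of $\overline z$, so their angular speeds differ by $O(\mu)$. This gives the last two assertions of the theorem.

It remains to bound $v$. We use a continuity argument: we assume that $v$ is bounded by a large constant, and improve this bound for small $\eps$.

If $\Omega$ is a disk centered at $0$, then $p_\theta+\frac12|p|^2-\frac12|Z|^2$ generates the rotations and is conserved. So $|Z|^2$, and with it $U(Z)$, is constant up to $o(\mu)$. By \eqref{H1}, $\mathcal H$ is constant up to $o(1)$, which bounds $(\eta,w)$ for all times.

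If $\alpha\le1$, then \eqref{H2} with $\rho=m$ reads, up to a constant,
\[
H=U_m(Z)+mK+O(m^2),\qquad K=\frac{|p+\eps\zeta_\theta^\perp|^2}{2m^2}+\frac{p_\theta^2}{2m\cJ}.
\]
As $K$ does not depend on $Z$, we have $\frac d{dt}U_m(Z)=O(m^2)$. Hence $K(t)=K(0)+O(m(1+t))$, which bounds $v$ for $t\le c/\mu$.

\subsection{An averaging lemma}

The next lemma is a version of the theorem of \cite{Nei}. Consider a Poisson bracket with constant bounded coefficients. Consider also a $2\pi$-periodic group which preserves it, and which consists of the translations of an angle or the rotations of a plane. Let $\partial_\phi$ be its generator, and let $\overline f$ denote the average of $f$ over the group.

\begin{lem}\label{le:av}
Let $H=H_0+f$ be real-analytic on a fixed complex neighborhood of an invariant compact set. Suppose that $H_0$ is invariant and that
\[
\{\,\cdot\,,H_0\}=\nu\,\partial_\phi+\mathcal Y,\qquad|\nu|+|\nu|^{-1}\le C,\qquad|\mathcal Y|+|f|\le C\delta,
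\]
where $\nu$ is an invariant function and $\mathcal Y$ a vector field. For small $\delta$, a canonical map $\mathrm{id}+O(\delta)$, defined on a smaller fixed neighborhood, transforms $H$ into $H_0+g+O(e^{-c/\delta})$. The function $g$ is invariant, and $g=\overline f+O(\delta^2)$.
\end{lem}

\begin{proof}
Let $\|f\|_s$ be the supremum of $|f|+|\nabla f|$ on the neighborhood of width $s$. Cauchy's estimate gives $\|\{f_1,f_2\}\|_{s-d}\le Cd^{-1}\|f_1\|_s\|f_2\|_s$.

Consider $H_0+g+f$, with $g$ invariant and $\|g\|_s+\|f\|_s\le C\delta$. Let $\Xi$ be the solution of mean zero of $\nu\partial_\phi\Xi=f-\overline f$, so that $\|\Xi\|_s\le C\|f\|_s$. Let $\Phi_t$ be the flow of $\Xi$. Since $\{H_0,\Xi\}=\overline f-f-\mathcal Y\Xi$, the map $\Phi_1$ transforms the Hamiltonian into $H_0+(g+\overline f)+f_+$, where
\[
f_+=-\mathcal Y\Xi+\int_0^1\big\{g+f+(1-t)\{H_0,\Xi\},\Xi\big\}\circ\Phi_t\,dt .
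\]
If $\delta/d$ is small, then $\|f_+\|_{s-d}\le C\delta d^{-1}\|f\|_s$.

Perform one step with $d$ fixed, which leaves a remainder $O(\delta^2)$. Then perform $\lfloor c/\delta\rfloor$ steps with $d=C_1\delta$, where $C_1$ is so large that each step halves the remainder. The corrections to $g$ and to the change of variables are bounded by geometric series.
\end{proof}

\subsection{Averaging the gyration}

In the two remaining cases we introduce scaled momenta $w$ and $j$, put $\mathsf I=|w|^2/2$, and reach the form
\begin{equation}\label{red}
H=H_0(\mathsf I,Z)+\mathsf e\Big[\frac{(j-j_*)^2}{2\iota_*}+W_*+g\Big]+O(e^{-c/\delta}).
\end{equation}
The momentum conjugate to $\theta$ is $\mathsf e\mathsf t\,j$, and the parameters satisfy $\mathsf t\le\delta$. The constant $\iota_*$ is comparable to $1$, and $\nabla_ZH_0=O(1)$. The functions $j_*$ and $W_*$ of $(\mathsf I,\theta,Z)$ are bounded independently of the range of $j$. The function $g=O(\delta)$ is invariant under the rotations of $w$.

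\paragraph{The case $\alpha>1$.} Start from \eqref{H1}, with $(\mathsf e,\mathsf t,\delta)=(\mu,\eps,\mu/\eps)$. Put $j=\eta+\frac\delta2|w|^2$, so that $\mu\eps j=p_\theta+\frac12|p|^2$. The variables $(\mu\eps j,\theta)$, $\mu w$ and $Z$ are canonical. The bracket $\mu^2\{\cdot,\cdot\}$ has coefficients of sizes $1$, $\delta$ and $\mu^2$ on $w$, $(j,\theta)$ and $Z$. Completing squares, we get
\[
\mathcal H=\tfrac12\mathsf A[w-w_*(j,\theta,Z)]+\frac{(j-j_*(\theta,Z))^2}{2\iota_*}+W_*(\theta,Z)+O(\delta),
\]
with $\mathsf A$ constant and uniformly positive definite.

For this bracket, the time-one flow of $-w\cdot w_*^\perp$ replaces $w-w_*$ by $w+O(\delta)$. It moves $(j,\theta)$ by $O(\delta)$ and $Z$ by $O(\mu^2)$, so it changes $U(Z)/\mu$ by $O(\mu)$. A constant linear area-preserving change of $w$ then turns $\mathsf A$ into $\nu\,\mathrm{Id}$. We apply Lemma~\ref{le:av} to $H/\mu$ and the rotations of $w$, with $f$ the $O(\delta)$ term. This gives \eqref{red} with $H_0=U+\mu\nu\mathsf I$.

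\paragraph{The case $\alpha\le1$, $\zeta=0$.} Start from \eqref{H2}, with $(\mathsf e,\mathsf t,\delta)=(\eps^2,\sqrt m,\sqrt m)$. Put $p=mw$ and $p_\theta=\eps^2\sqrt m\,j$. Initially $p_\theta=\cJ\theta'+O(\eps^3)$, so $j$ is bounded at time $0$. The first component of $\overline v$ is $O(\eps/\sqrt m)=O(\delta)$. Hence
\[
H=H_m(w,Z)+\eps^2\Big[\frac{j^2}{2\iota}+W(w,\theta,Z)+O(\delta)\Big],\qquad H_m=U_m(Z)+m\mathsf I+O(m^2),
\]
with $W=O(1)$.

Apply Lemma~\ref{le:av} to $H_m/m$, with the bracket $m^2\{\cdot,\cdot\}$ and the small parameter $m$. This replaces $H_m$ by $H_0(\mathsf I,Z)=U_m+m\mathsf I+O(m^2)$. All other changes are absorbed in the $O(\delta)$ term. Then apply the lemma to $\delta H/\eps^2$, with the bracket $(m\eps^2/\delta)\{\cdot,\cdot\}$. Its coefficient on $(j,\theta)$ is $1$, and its coefficient on $w$ is $\eps^2m^{-3/2}=O(1)$. The perturbation $f$ is $\delta$ times the expression in square brackets. We obtain \eqref{red} with $j_*=0$ and $W_*=\overline W$.

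\subsection{Averaging the rotation}

In both cases $\delta$ is comparable to a positive power of $\eps$. By \eqref{red}, $\mathsf I$ changes by less than $1$ up to time $e^{c/\delta}$, after decreasing $c$. Fix $j_0$ large, in particular larger than $|j(0)|$, and consider a bounded range of $|j|\ge j_0$.

For frozen $(\mathsf I,Z)$, the level curves $\frac{(j-j_*)^2}{2\iota_*}+W_*=E$ are the graphs
\[
j=j_*\pm\sqrt{2\iota_*(E-W_*)} .
\]
Their action $\mathsf a=\frac1{2\pi}\int_0^{2\pi}j\,d\theta$ satisfies $|\mathsf a-j|\le C_0$, with $C_0$ independent of $j_0$. The frequency $\partial_{\mathsf a}E$ does not vanish. The generating function $\int_0^\theta j$ defines analytic action-angle variables $(\mathsf a,\varphi)$.

Keep $w$ as a parameter. The same generating function, multiplied by $\mathsf e\mathsf t$ and added to that of the identity in $Z$, defines a canonical map in $(j,\theta,Z)$. This map moves $Z$ by $O(\mathsf e\mathsf t)$, so it changes $H_0/\mathsf e$ by $O(\mathsf t)$. Without its exponentially small term, \eqref{red} becomes
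\[
H/\mathsf e=H_0/\mathsf e+E(\mathsf a,\mathsf I,Z)+O(\delta).
\]
Lemma~\ref{le:av} applies to the translations of $\varphi$, with the bracket $\mathsf e\mathsf t\{\cdot,\cdot\}$, $\nu=\partial_{\mathsf a}E$ and $\mathcal Y=O(\mathsf t)$. It gives a function $\widetilde{\mathsf a}=\mathsf a+O(\delta)$ whose bracket with $H$ in the variables $(j,\theta,Z)$ is exponentially small.

This function is analytic in $w$ and invariant under its rotations, because the construction depends on $w$ only through invariant functions. Two invariant functions have zero bracket in $w$. Hence $\frac d{dt}\widetilde{\mathsf a}=O(e^{-c/\delta})$ along the true flow, after decreasing $c$. It follows that $|j|$ cannot go from $j_0$ to $j_0+2C_0+3$ before time $e^{c/(2\delta)}$. So $w$ and $j$, and therefore $v$, are bounded up to this time. \qed

\section{Drift in Case (ii): Proof of Theorem~\ref{th:drift}}\label{s:drift}

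\subsection{The strain near the wall}

Let $e=ie^{i\phi}$, viewed as a unit vector, and set
\[
\Sigma=\nabla^2U(Z)[e],\qquad\tS=\Sigma-\tfrac12\Delta U,\qquad\Sigma_1=\nabla^2U(Z)e\cdot e^\perp,\qquad D=\uO\cdot\nabla_Z .
\]
With $\partial=\frac12(\partial_1-i\partial_2)$, we have $\tS=A(Z)\cos(2\phi-\sigma(Z))$, where $A=2|\partial^2U|$ and $\sigma$ is locally smooth where $A>0$. Liouville's equation reads $\Delta U=-1/(\pi r^2)$, so $D\Delta U=0$.

\begin{lem}\label{le:A}
If $\Omega$ is not a disk, then each level set of $r$ close to $\partial\Omega$ is a regular closed curve on which $A$ is positive and nonconstant.
\end{lem}

\begin{proof}
Let $f$ be a Riemann map onto the unit disk, so that $r=(1-|f|^2)/|f'|$ is smooth up to the boundary. The functions $(f')^{-1/2}$ and $f(f')^{-1/2}$ both solve $w''+\frac12S_fw=0$, where $S_f$ is the Schwarzian derivative. Hence $\partial^2r=-\frac12S_fr=O(r)$. Liouville's equation gives $|\partial r|^2=1+r\,\partial\overline\partial r$.

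On $\partial\Omega$, therefore, $|\nabla r|=2$ and the Hessian of $r$ is scalar. Differentiating $r=0$ twice along $\partial\Omega$ gives $\partial\overline\partial r=-\varkappa$ there, where $\varkappa$ is the curvature. Thus
\[
2\pi r^2A=|r\,\partial^2r-(\partial r)^2|=1-\varkappa r+O(r^2),
\]
with $\varkappa$ taken at the nearest boundary point. Since $\varkappa$ is not constant, the lemma follows.
\end{proof}

Fix $h_*$ such that the lemma applies to all levels up to $2r(h_*)$. Fix $r_1<r(h_*)$, and put $\cK=\{r_1/2\le r\le2r(h_*)\}$. There are $T_0,c_0>0$ such that
\begin{equation}\label{mean}
\int_0^{T_0}|DA|\,dt\ge c_0\quad\text{along every orbit of $\uO$ in }\cK .
\end{equation}

\subsection{Normal form}

For an action $J>0$, define
\[
\rho=\sqrt{2J},\qquad\cE=\frac{\eps|\zeta|\rho}{m},\qquad\kappa=\frac{\iota\eps}{|\zeta|\rho},\qquad\cA=\sqrt{\cJ\cE}=m\sqrt\kappa\,\cE .
\]
Here $\rho$ is the radius of gyration, and $\cE$ and $\cA$ are the energy and action scales of the pendulum. Note that $m\cE\asymp\kappa J$. The \emph{admissible region} is
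\[
Z\in\cK,\qquad V_0m\le\rho\le C\sqrt m,\qquad|p_\theta|\le4\cA,
\]
with $V_0$ and $C$ large. On it, $c\eps/\sqrt m\le\kappa\le Cm/\rho$.

In this section and the next, bounds hold on fixed complex neighborhoods in the variables $\log J$, $p_\theta/\cA$, $Z$ and the angles. The symbol $o(1)$ denotes a quantity which tends to $0$ uniformly as $m/\rho+\eps\to0$. We write $o_s(1)$ if in addition it does not depend on $(\phi,Z)$.

\begin{prop}\label{pr:nf}
On the admissible region there are canonical coordinates $(J,\phi)$, $(p_\theta,\vartheta)$, $Z$ in which $H=H_0(J,Z)+H_1+R_0(J,\phi,Z)$, where $R_0=O(\eps^{10}J)$ and
\begin{align}
H_0&=U_m(Z)+\frac Jm(1+o_s(1))+O(J),\label{nf0}\\
H_1&=\frac{p_\theta^2}{2\cJ}+\cE\Big[\Big(1+\frac m2(\Delta U+\tS)\Big)(\cos\vartheta-1)+m\Sigma_1\sin\vartheta+o_s(1)+m\,o(1)\Big].\label{nf1}
\end{align}
For each $(J,\phi,Z)$, the function $H_1$ has a critical point $(\vartheta_*,p_*)$ with critical value $0$, and $(\vartheta_*,p_*/\cA)=o_s(1)+O(m)$. Moreover $h=Z+O(\rho)$ and $h'=O(\rho/m)$. Finally, $\theta-\vartheta-\phi$ is the sum of a constant and an $O(m)$ function of $(J,\phi,Z)$.
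\end{prop}

The proof is given in Section~\ref{s:nf}. Put
\[
x=\vartheta_*-\vartheta,\quad y=\frac{p_*-p_\theta}{\cA},\quad X=(x,y),\quad Y=(\log J,Z),\quad k=\frac{H_1}{\cE}.
\]
For $|\operatorname{Re}x|\le4$ we have $k=\frac12y^2+\cos x-1+o(1)|X|^2$.

Let $\partial_*$ be a derivative in $\phi$ or $Z$, taken at fixed $(J,\vartheta,p_\theta)$. Since the critical value is identically zero, $\partial_*H_1$ vanishes at $X=0$. So \eqref{nf1} and Cauchy's estimate give
\begin{equation}\label{dH}
\partial_*H_1=m\cE\big[\tfrac12\partial_*(\Delta U+\tS)(\cos x-1)-\partial_*\Sigma_1\sin x+o(1)|X|\big].
\end{equation}
Hamilton's equations then give
\begin{equation}\label{ode}
\begin{gathered}
\phi'=\frac{1+o(1)}m,\qquad Z'=\uO(Z)+O(m),\qquad\frac{J'}J=O(\kappa|X|+\eps^{10}),\\
X'=\frac1{m\sqrt\kappa}(\partial_yk,-\partial_xk)+O(1).
\end{gathered}
\end{equation}
The term $O(1)$ comes from the motion of $(\vartheta_*,p_*/\cA)$, whose $\phi$-derivative is $O(m)$, and from the variation of $\cA$.

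Let $\nu=\partial_JH_0=m^{-1}(1+o_s(1))+O(1)$, and let $\mathsf D=-\nabla_Z^\perp H_0\cdot\nabla_Z=D+O(m)$. Then
\[
H_1'=\nu\,\partial_\phi H_1+\mathsf DH_1+O(\eps^{10}\cE),\qquad J'=-\partial_\phi H_1+O(\eps^{10}J).
\]
By \eqref{dH}, the first identity gives
\begin{equation}\label{dk}
k'=\tfrac12\partial_\phi\tS\,(\cos x-1)-\partial_\phi\Sigma_1\sin x+o(1)|X|+O(\eps^{10}).
\end{equation}
The terms $\partial_\phi H_1$ cancel in the derivative of the modulated action $\widetilde J=J+H_1/\nu$. Using $\nu'=O(1+\kappa|X|/m)$ and $D\Delta U=0$, we find
\begin{equation}\label{dJ}
\frac{\widetilde J'}{J}=\frac{m^2\cE}J\Big[\tfrac12D\tS\,(\cos x-1)-D\Sigma_1\sin x+o(1)|X|+O\Big(|k|+\frac{\kappa|k||X|}m\Big)\Big]+O(\eps^{10}).
\end{equation}

\subsection{One passage near the inverted position}

Fix a real admissible $Y^0=(\log J^0,Z^0)$. Evaluate at $J^0$ the numbers $\kappa$,
\[
b=m\sqrt\kappa\qquad\text{and}\qquad\mathsf g=b\,m^2\cE/J\asymp m^2\kappa^{3/2}.
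\]
Take real $\phi_\pm^0$ with $\phi_+^0-\phi_-^0\in[\Lambda^2,\Lambda^2+\pi]$. Let $\mathbb D(\phi^0)$ denote the closed complex disk with center $\phi^0$ and a small fixed radius. We use $\phi$ as the independent variable.

\begin{lem}\label{le:pass}
Let $\phi_\pm\in\mathbb D(\phi^0_\pm)$ and $|Y_--Y^0|\le\sqrt m$. There is a solution along the segment $[\phi_-,\phi_+]$ which starts with $x=-\pi$, $Y=Y_-$ and ends with $x=\pi$. It is holomorphic in $(\phi_-,\phi_+,Y_-)$ and real for real data. Along it $Y=Y_-+O(m\Lambda^2)$ and $k=O(b)$. At its two ends $y=2+o(1)$ and
\begin{equation}\label{kpm}
k_\pm=b\big[\mp\partial_\phi\tS-2\partial_\phi\Sigma_1+o(1)\big](\phi_\pm,Z^0).
\end{equation}
For real data, the increments of $\log\widetilde J$ on the first half (sign $-$) and on the second half (sign $+$) of the segment are
\begin{equation}\label{gain}
\mathsf g\big[-D\tS\mp2D\Sigma_1+o(1)\big](\phi_\pm,Z^0).
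\end{equation}
\end{lem}

\begin{proof}
Put $T=(\phi_+^0-\phi_-^0)/\sqrt\kappa$, and parametrize the segment linearly by $s\in[0,T]$. For $|Y-Y^0|\le m^{1/3}$ we have $dt/ds=b(1+o(1))$. So \eqref{ode} becomes
\[
\frac{dX}{ds}=(y,\sin x)+f,\qquad\frac{dY}{ds}=O(b),\qquad f=o(1)|X|+O(b).
\]
By Cauchy's estimates on the fixed neighborhood, $\partial_Xf=o(1)$ and $\partial_Yf=O(|X|+b)$, and the derivatives of the field $dY/ds$ are $O(b)$. Introduce the weight
\[
\varpi(s)=e^{-s/2}+e^{-(T-s)/2}+b\Lambda .
\]
We have $b=o(1)\varpi$ and $bT=O(m\Lambda^2)$. Also $\int_0^T\varpi=O(1)$, the last term contributing $o(1)$. Since $T\ge\Lambda^2$, the number $e^{-T/4}$ is smaller than any power of $\eps$.

Let $X^0$ be the solution of the pendulum equation with $x^0(0)=-\pi$, $x^0(T)=\pi$ and $y^0>0$. Up to $O(e^{-T/2})$ it consists of two halves of the separatrix, and $\cos x^0$ equals $P(s)=1-2\operatorname{sech}^2\min(s,T-s)$.

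For $s\le T/2$, the equation $\xi''=P\xi$ has the solutions $\operatorname{sech}s$ and $\sinh s+s\operatorname{sech}s$, and the symmetric ones for $s\ge T/2$. Hence the solution with $\xi(0)=0$, $\xi'(0)=1$ is comparable to $e^s$ on all of $[1,T]$. The same holds from the other end. So the linearized system, with $x$ prescribed at both ends, has a Green matrix bounded by $Ce^{-|s-\tilde s|}$, uniformly in $T$. This matrix acts boundedly for the norm $\sup|\cdot|/\varpi$.

Write the problem as a fixed point equation for $(X-X^0,Y)$, on the set where $|X-X^0|\le c\varpi$ and $|Y-Y_-|\le\sqrt m$, with $c$ small. Use the weighted norm for $X$ and the supremum norm for $Y$. The Lipschitz constants are $O(c)+o(1)$ from $X$ to $X$, $O(1)$ from $Y$ to $X$, and $O(bT)$ for the $Y$ equation. The map is therefore a contraction once the norm of $Y$ is multiplied by a large constant. Its fixed point is holomorphic in the data and real for real data, and it satisfies $|X-X^0|\le o(1)\varpi$.

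At $s=T/2$ we have $k=O(b^2\Lambda^2)=o(b)$. Integrate \eqref{dk} from this point. This gives $k=O(b)$ throughout. On each half of the separatrix, $\int(\cos x-1)\,ds=-2$. The integral $\int\sin x\,ds$ is $-2$ on the first half and $2$ on the second. These integrands decay exponentially away from the ends, and $(\phi,Z)$ moves at speed $o(1)$ in $s$. We obtain \eqref{kpm}.

Since $k=O(b)$, the error terms in the square brackets of \eqref{dJ} are $o(1)\varpi$, and $\widetilde J/J=1+o(1)$. The same integration gives \eqref{gain}.
\end{proof}

\subsection{Concatenation of the passages}

We identify the sections $x=\pi$ and $x=-\pi$. A point of this section with $y$ close to $2$ is determined by $(\phi,Y,k)$. We construct by induction real numbers $\phi_n^0$, and holomorphic families of points of the section
\[
(\phi,Y_n(\phi),k_n(\phi)),\qquad\phi\in\mathbb D(\phi_n^0),
\]
which are real for real $\phi$. With $Y_n^0=Y_n(\phi_n^0)=(\log J_n^0,Z_n^0)$, and $b_n$ the value of $b$ at $J_n^0$, they satisfy:
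\begin{itemize}
\item[(a)] $|Y_n(\phi)-Y_n^0|\le\sqrt m$;
\item[(b)] $k_n(\phi)=b_n[-\partial_\phi\tS-2\partial_\phi\Sigma_1+o(1)](\phi,Z_n^0)$;
\item[(c)] $\partial_\phi\tS=o(1)$ and $D\tS=-|DA|+o(1)$ at $(\phi_n^0,Z_n^0)$.
\end{itemize}
Condition (c) can be met exactly at any $Z$. It suffices to take $\phi$ at a minimum of $\tS(\cdot,Z)$ if $DA(Z)\ge0$, and at a maximum otherwise. Such values of $\phi$ occur with period $\pi$.

For $n=0$ we take $Y_0$ constant, with $Z=h_*$ and $\rho=2V_0m$. We choose $\phi_0^0$ as just described, and define $k_0$ by (b) with no error.

Suppose that the $n$-th family is built and that $Y_n^0$ is admissible. Choose $\phi_{n+1}^0\in\phi_n^0+[\Lambda^2,\Lambda^2+\pi]$ satisfying (c) exactly at $Z_n^0$. Apply Lemma~\ref{le:pass} with $\phi_-\in\mathbb D(\phi_n^0)$, $Y_-=Y_n(\phi_-)$ and $\phi_+\in\mathbb D(\phi_{n+1}^0)$. The resulting solution starts on the $n$-th family exactly when $k_-=k_n(\phi_-)$. By (b) and \eqref{kpm}, this equation reads
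\[
2\,\partial_\phi\tS(\phi_-,Z_n^0)+o(1)=0 .
\]
We have $A\ge c>0$ on $\cK$. By (c) and Rouch\'e's theorem, the equation has a unique solution $\phi_-=\Phi_n(\phi_+)$ in $\mathbb D(\phi_n^0)$. This solution is holomorphic, real for real $\phi_+$, and $\Phi_n=\phi_n^0+o(1)$.

Define the next family by the endpoints of these solutions. By (a) and the Schwarz lemma, $|Y_n(\Phi_n)-Y_n^0|\le o(1)\sqrt m$. Therefore
\[
|Y_{n+1}(\phi_+)-Y_n^0|\le o(1)\sqrt m+Cm\Lambda^2\le\tfrac12\sqrt m .
\]
This proves (a) at step $n+1$. Conditions (b) and (c) follow from \eqref{kpm} and the choice of $\phi^0_{n+1}$. Their errors come from the last passage only, so they do not accumulate with $n$.

\subsection{Conclusion}

Start from the point $\phi_n^0$ of the $n$-th family, and go back with $\Phi_{n-1},\dots,\Phi_0$. This gives a real solution of \eqref{sys}. It crosses the section at phases $\phi_i^0+o(1)$, and the time between two crossings is $m\Lambda^2(1+o(1))$. Consider the interval between the middles of the two passages adjacent to the $i$-th crossing. The terms $D\Sigma_1$ in \eqref{gain} cancel, and by (c) the increment of $\log\widetilde J$ on this interval is
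\[
\mathsf g_i\big[\,2|DA|(Z_i^0)+o(1)\big].
\]
On a time interval of length $T_0$, the point $Z$ follows an orbit of $\uO$ up to $O(m)$, and $J$ changes by a factor $1+O(m)$. The sum of the increments is thus, up to a factor close to $1$, a multiple of a Riemann sum for \eqref{mean}. If $V_0$ is large and $\eps$ is small, then $\log\widetilde J$ increases on each such interval by at least
\begin{equation}\label{rate}
c\,m\kappa^{3/2}\Lambda^{-2}\ge c\,\eps^{3/2}m^{1/4}\Lambda^{-2}\ge c\,\eps^{7/4}\Lambda^{-2}.
\end{equation}
In particular $\rho$ stays above $\frac32V_0m$. Conservation of $H$ and \eqref{nf0} give
\begin{equation}\label{bal}
U(Z)=U(h_*)-\frac Jm(1+o(1))+O(m).
\end{equation}
So, as long as $r(Z)\ge r_1$, we have $J\le Cm$ and $r(Z)<2r(h_*)$, and the induction can be continued. But $\log J$ ranges over an interval of length $O(\Lambda)$. By \eqref{rate}, some solution therefore reaches $r(Z)<r_1$ within a time $C\Lambda^3\eps^{-7/4}<\eps^{-2}$.

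The constant $V_0$ can be chosen independently of $r_1$. Indeed, while $J\le m^{3/2}$, \eqref{bal} keeps $Z$ within $O(\sqrt m)$ of the level curve of $h_*$, so only the constants near that curve matter. For $J\ge m^{3/2}$ we have $m/\rho\le m^{1/4}$, and all the $o(1)$ terms tend to $0$ with $\eps$.

Finally, $\theta'=m^{-1}(1+o(1))-x'+O(1)$. At the start of the first passage $x'=(2+o(1))/b$, which is much larger than $1/m$. At its middle $x'=O(\Lambda)$. Hence $\theta'$ vanishes in between, and we take this instant as the initial time. There $h=h_*+O(m\Lambda^2)$ and $h'=O(V_0)$. Since $h=Z+O(\sqrt m)$ along the whole solution, a diagonal argument with $r_1\to0$ proves Theorem~\ref{th:drift}. \qed

\section{Proof of the normal form}\label{s:nf}

We prove Proposition~\ref{pr:nf}, starting from \eqref{H2}. Write $p=\sqrt{2I}e^{i\phi}$, so that $p^\perp=|p|e$. Define $\vartheta$ by $\zeta_\theta=-|\zeta|R(\vartheta)e$, and put $J=I+p_\theta$. Then $\vartheta-\theta+\phi$ is constant, and $(J,\phi)$, $(p_\theta,\vartheta)$ are canonical pairs. We call a function \emph{symmetric} if it does not depend on $(\phi,Z)$. Since $\cA\asymp\kappa^{3/2}J$, we have $|p|=\rho(1+o_s(1))$.

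\paragraph{First step. Expansion of the Hamiltonian.} Put $V=\rho/m$, so that $\cE\asymp\eps V$. We have $\overline v=v^s+v_*+O(\rho)$, where
\[
v^s=\big(p_\theta/(\iota m\eps),\ R(-\theta)(p+\eps\zeta_\theta^\perp)/m\big).
\]
The vector $v^s$ is symmetric and $O(V)$, and its first component is $O(V\sqrt\kappa)$. Since $V\rho=O(1)$ and $\eps V=o(1)$, \eqref{Q} gives
\[
Q=Q^s+|\cS_0|\,\frac{p\cdot\uO(Z)}m+O(1+V\sqrt\kappa),
\]
with $Q^s=O(V^2)$ symmetric. After multiplication by $\eps^2$, the first term is $\cE\,o_s(1)$. The second is a function of $(I,\phi,Z)$ of size $O(\kappa J)$. The third is $O(m\cE\sqrt\kappa)$. These bounds use $\eps\le Cm$.

Add the second term to the first line of \eqref{H2}. As $m\rho+\rho^3=o(1)J$, the sum is
\[
F(I,\phi,Z)=U_m(Z)+\frac Im+I(\Sigma+o(1)).
\]
Moreover
\[
F(J-p_\theta,\phi,Z)-F(J,\phi,Z)=-p_\theta/m+O(\cA)=\cE\,(o_s(1)+m\,o(1)).
\]
Expanding the term in $\zeta_\theta$ of \eqref{H2}, where $m+\rho^2=o(1)\rho$, we arrive at
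\begin{equation}\label{pre}
H=F(J,\phi,Z)+\frac{p_\theta^2}{2\cJ}+\cE\big[(1+m\Sigma)\cos\vartheta+m\Sigma_1\sin\vartheta+o_s(1)+m\,o(1)\big].
\end{equation}

\paragraph{Second step. The inverted position.} By the implicit function theorem, \eqref{pre} has a critical point in $(\vartheta,p_\theta/\cA)$ of the form $o_s(1)+O(m)$. The critical value is
\[
H_*=F(J,\phi,Z)+\cE\big[1+m\Sigma+o_s(1)+m\,o(1)\big].
\]
Since $m\cE\asymp\kappa J$, this can be written
\[
H_*=U_m(Z)+H^s(J)+J(\Sigma+o(1)),\qquad H^s=\frac Jm(1+o_s(1)).
\]
We set $H_1=H-H_*$.

\paragraph{Third step. Averaging of the critical value.} We remove $\phi$ from $H_*$ by finitely many canonical maps, which act only on $(J,\phi,Z)$. Suppose that the part still to be averaged is $f=O(m^iJ)$. Take the time-one flow of the function $\Xi=O(m^{i+1}J)$ of mean zero defined by
\[
\partial_JH^s\,\partial_\phi\Xi=f-\overline f .
\]
By Cauchy's estimates in $\log J$, $\phi$ and $Z$, the bracket of $\Xi$ with $U_m$, or with any function of size $O(J)$, is $O(m^{i+1}J)$. So the new remainder is $O(m^{i+1}J)$. As $\alpha>0$, finitely many steps give $H_*=H_0+R_0$, with \eqref{nf0} and $R_0=O(\eps^{10}J)$.

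The first step has $f-\overline f=J(\tS+o(1))$. Hence the old variables are given in terms of the new ones by
\[
J_{\rm old}=J\big(1-m\tS+m\,o(1)\big),\qquad\phi_{\rm old}=\phi+O(m),\qquad Z_{\rm old}=Z+O(mJ).
\]
In particular $\cE(J_{\rm old})=\cE(J)(1-\frac m2\tS+m\,o(1))$. The terms $o_s(1)$ change by $m\,o(1)$. The coefficient of $\cE(\cos\vartheta-1)$ in $H_1$ thus becomes
\[
1+m\Sigma-\tfrac m2\tS=1+\tfrac m2(\Delta U+\tS),
\]
which gives \eqref{nf1}. The variables $(\vartheta,p_\theta)$ are unchanged, so the critical value of $H_1$ is still zero. The assertions on $h$, $h'$ and $\theta$ follow from the formulas for the changes of variables. \qed

\end{document}
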